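# Finite-size scaling and a Griffiths phase for the contact process on spatially embedded networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the contact process on a square lattice in which every node sends one quenched, directed link to a node at distance $r$ with probability proportional to $r^{-\alpha}$. Simulations have suggested mean-field scaling for $\alpha\le3$ and $2d$ Directed Percolation for $\alpha\ge4$. We prove that the behavior already changes at $\alpha=1$ and at $\alpha=2$. For $\alpha\le2$ the critical rate is a constant $\lambda_*$. The mean critical outbreak on $N$ nodes is of order $N^{1/2}$ for $\alpha\le1$, $N^{1-\alpha/2}$ for $1<\alpha<2$, and $\log N$ for $\alpha=2$. For every $\alpha>2$ the critical rate is strictly larger than $\lambda_*$, and the interval between them is a Griffiths phase.

## I. Introduction

The contact process (CP) is the standard model of a transition into an absorbing state [1]. On the square lattice its transition is believed to belong to the Directed Percolation (DP) class. Dos Santos *et al.* [2] simulated it on Kleinberg's networks [3] and reported mean-field exponents for $\alpha\le3$, varying exponents for $3<\alpha<4$, and DP exponents beyond. They also found that a critical moment ratio exceeds its mean-field value for $1<\alpha<3$. On related networks, simulations and approximate renormalization indicate Griffiths phases, in which rare regions slow the extinction down to a power law [5]. Rigorous results are available for small worlds with uniform shortcuts [6], random regular graphs [7], trees and other homogeneous graphs [8–10], and lattices with random rates [11]. We know of none on critical scaling or Griffiths phases for the CP on Kleinberg's networks.

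Here we compare the network with the tree of lattices that covers it. At the critical point of that tree the process has a conserved mean weight, and each loop of the network destroys some of it. Counting these losses gives the outbreak size up to constant factors, uniformly in $\alpha$ and $N$. It shows that mean-field finite-size scaling at the limiting critical point fails for $1<\alpha\le2$. It also leads to a proof of a Griffiths phase for all $\alpha>2$, including the range assigned to DP. No small parameter is assumed.

Section II introduces the networks and their cover. Section III states, discusses and proves the results. Section IV lists what remains open.

## II. The model definition

The nodes form the torus of side $L\ge4$, with $N=L^2$. When $\alpha>2$ we also allow $\mathbb Z^2$, with $N=\infty$. Each node $i$ has four outgoing lattice edges and one outgoing *link* to a node $J(i)$. The displacements $J(i)-i$ are independent, with law
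$$p(x)=p_1|x|^{-\alpha},\qquad x\ne0,$$
where $|x|$ is the Manhattan distance. A link of length one is a *duplicate* and is kept as a second edge. Reference [2] does not say whether links are oriented. We take them to be directed, as in Ref. [3] and in the companion study [4].

An active node becomes inactive at rate 1. It tries to activate along each of its five outgoing edges at rate $\mu=\lambda/5$. We start from one active node at the origin. Let $V$ be the number of distinct nodes ever active, and $S(t)$ the probability that activity survives to time $t$. Averages include the links unless the wiring is said to be fixed.

The relevant scale is
$$\varepsilon=p_1+N^{-1/2}.$$
The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. The convolution powers of $p$ satisfy
$$\max p^{*k}\le\varepsilon\quad(k\ge1),\qquad \max p^{*k}\le C\varepsilon^2\quad(k\ge3).\tag{1}$$
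The first bound is immediate. For the second, Young's inequality gives $\max p^{*k}\le\sum p^2\le Cp_1^2$ if $\alpha\ge5/4$, and $\max p^{*k}\le(\sum p^{3/2})^2\le C/N$ if $\alpha\le5/4$.

**The cover.** Let $\mathbb T$ consist of the words $v=(x_0,\dots,x_n)$ with $x_k\in\mathbb Z^2$. We call $n$ the *level* of $v$, and $o=(0)$ the root. Words that differ only in their last entry form a *plane*, which carries the lattice edges. The link of $v$ leads to $v^+=(x_0,\dots,x_n,0)$. The *branch* $\mathbb T_v$ is the set of vertices reachable from $v^+$.

Write $v|w$ for the concatenation of two words, and $vw=(x_0,\dots,x_n+w_0,w_1,\dots)$. The map $w\mapsto vw$ identifies $\mathbb T$ with the graph reachable from $v$. The projection onto the network is given by $\pi(x_0)=x_0$ and $\pi(v|x)=J(\pi v)+x$. It maps the five edges out of $v$ onto those out of $\pi v$.

Let $\xi_t$ be the CP on $\mathbb T$ started from $o$, built from Poisson arrows and recovery marks. Put $\tau_t(v)=P(v\in\xi_t)$ and $m(t)=E|\xi_t|$. A union bound over the arrows on one link gives
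$$\tau_t(v|w)\le\mu\int_0^t\tau_s(v)\tau_{t-s}(w)\,ds.\tag{2}$$
The BK inequality bounds the probability of disjoint paths by the product of their probabilities [12]. Applied at the last common point of two paths, it gives the tree-graph bound [13]
$$P(y\in\xi_t,z\in\xi_{t'})\le C\int_0^{t\wedge t'+1}\!ds\sum_{wy'=y,\;wz'=z}\tau_s(w)\,\tau_{t+2-s}(y')\,\tau_{t'+2-s}(z').\tag{3}$$
The time shift absorbs the branching arrow and the case in which one path extends the other.

The *lifted process* $\eta_t\subset\xi_t$ uses the same marks, except that a birth at $y$ is *suppressed* when $\pi y$ is already the image of an active vertex. Then $\pi(\eta_t)$ is the CP on the network.

## III. Results and Discussion

We begin with the phase diagram.

**Theorem 1.** *There is a constant $\lambda_*\in[1,\infty)$ with the following properties.*

*(i) If $\lambda<\lambda_*$, then $S(t)\le Ce^{-c(\lambda_*-\lambda)t}$ for every wiring.*

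*(ii) If $\alpha\le2$, the limit $\theta(\lambda)=\lim_{n\to\infty}\lim_{N\to\infty}P(V\ge n)$ exists and does not depend on $\alpha$. It vanishes for $\lambda\le\lambda_*$, and $\theta(\lambda)\asymp\lambda-\lambda_*$ for $\lambda_*<\lambda\le2\lambda_*$.*

*(iii) Let $\alpha>2$ and $N=\infty$. For every $\lambda>\lambda_*$ there is $a<\infty$ such that $S(t)\ge t^{-a}$ for large $t$. There is also $\delta_0(\alpha)>0$ such that $S(t)\le C(\alpha)/t$ for $\lambda\le\lambda_*+\delta_0$. In particular, $\lambda_c(\alpha)=\sup\{\lambda:S(t)\to0\}$ exceeds $\lambda_*$.*

The finite-size behavior is given by a single formula.

**Theorem 2.** *With absolute constants, for all $\alpha\ge0$, all admissible $N$ and all $\lambda\le\lambda_*$,*
$$EV\asymp\frac1{\lambda_*-\lambda+p_1+N^{-1/2}}.$$

We have $p_1\asymp L^{\alpha-2}$ for fixed $\alpha<2$, and $p_1\asymp1/\log L$ for $\alpha=2$. For $\alpha<2$, Theorem 2 therefore takes the scaling form
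$$EV\asymp \frac{N^{1/\bar\nu}}{1+(\lambda_*-\lambda)N^{1/\bar\nu}},$$
with $\bar\nu$ as in Table I.

**Table I.** Consequences of Theorems 1 and 2. The exponent $\bar\nu$ describes the rounding measured from the limiting critical point.

| Range | Critical rate | $EV$ at $\lambda_*$ | $\bar\nu$ |
|---|---|---|---|
| $0\le\alpha\le1$ | $\lambda_*$ | $N^{1/2}$ | $2$ |
| $1<\alpha<2$ | $\lambda_*$ | $N^{1-\alpha/2}$ | $2/(2-\alpha)$ |
| $\alpha=2$ | $\lambda_*$ | $\log N$ | logarithmic rounding |
| $\alpha>2$, $N=\infty$ | $\lambda_c(\alpha)>\lambda_*$ | $\zeta(\alpha-1)$ | not determined |

For $\alpha>1$, short loops cut off critical outbreaks before they feel the size of the system. This suggests, although it does not prove, why the moment ratio in Ref. [2] leaves its mean-field value near $\alpha=1$ and peaks at $\alpha=2$.

For $\alpha>2$ the relaxation time is infinite on the whole inactive interval $(\lambda_*,\lambda_c)$. The CP on the pure lattice, by contrast, relaxes exponentially at every subcritical rate [12].

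### A. A conserved weight

Call $v$ *free* for a finite set $A\subset\mathbb T$ if $\mathbb T_v\cap A=\emptyset$. Let $\bar A$ consist of $A$ and its lattice neighbors.

**Lemma 1.** *At least $|A|$ vertices $v\in\bar A$ are free, and the corresponding sets $\{v\}\cup\mathbb T_v$ are disjoint.*

*Proof.* If $A$ meets $k$ planes, then $|\bar A|\ge|A|+k$. To each non-free $v\in\bar A$ assign a plane of $\mathbb T_v$ that meets $A$ and has no earlier such plane in $\mathbb T_v$. This plane determines $v$, so at most $k$ vertices are non-free. A free branch contains no vertex of $\bar A$, which gives disjointness. ∎

We now follow the argument of Ref. [8] for trees. Each free $v\in\bar A$ activates $v^+$ at time 1 with probability at least $c$. Hence
$$E|\xi^A_{1+s}|\ge c|A|\,m(s),\qquad m(t+1+s)\ge c\,m(t)m(s).$$
Also $m(t+s)\le m(t)m(s)$. The growth rate $r(\lambda)$ of $m$ therefore satisfies
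$$r=\inf_{t>0}\frac{\log m(t)}t=\sup_{t\ge1}\frac{\log(c\,m(t-1))}t,$$
with $c$ locally uniform in $\lambda$. So $r$ is continuous. It is negative for $\lambda<1$. It is positive for large $\lambda$, since otherwise $m$ would be bounded even though a single plane is supercritical.

Let $\lambda_*$ be a zero of $r$. At $\lambda_*$ we have $1\le m(t)\le C$. Unless stated otherwise, $\xi$, $\tau$ and $m$ now refer to $\lambda_*$.

Define $h(A)$ as the limit of $T^{-1}\int_0^TE|\xi_t^A|\,dt$ along a subsequence that works for all finite $A$. Related harmonic functions appear in Ref. [10]. Then $h(\xi^A_t)$ is a martingale, and
$$h(A)\asymp|A|,\qquad 0\le\Delta_y(A):=h(A\cup\{y\})-h(A)\le C.$$

A subgraph of $\mathbb T$ is *thin* if it keeps all lattice edges and no two of its links start at neighboring vertices. We write $v\in H$ if $v$ is reachable from $o$ in $H$.

**Lemma 2.** *For every thin $H$, $\sum_{v\in H}\tau_t(v)\le Ce^{-ct}$. In particular, $\sup_v\tau_t(v)\le Ce^{-ct}$.*

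*Proof.* The first use of each omitted link starts an independent process in its own branch. Since $1\le m\le C$, the mean number of omitted links that are ever used from $H$ is at most $C$. Every vertex has an omitted link at itself or at a fixed neighbor. So the mean number of vertices of $H$ ever activated is at most $C$. By dominated convergence, $m^H(t):=\sum_{v\in H}\tau_t(v)\to0$.

Thin subgraphs form a compact set in the product topology, $m^H(t)$ is continuous in $H$, and $m^H(t+s)\le Cm^H(t)$. The convergence is therefore uniform in $H$. Since $\sup_Hm^H$ is submultiplicative, it decays exponentially. Finally, every $v$ lies in the thin subgraph formed by the chain of planes leading to it. ∎

**Lemma 3.** *If $v$ is free for $A$, then $\Delta_{v^+}(A)\ge c$. If also $v\notin A$, then $\Delta_v(A)\ge c$.*

*Proof.* We bound $E|\xi_t^{v^+}\setminus\xi_t^A|$ from below. Condition on the absence of arrows on the link of $v$ up to a time $s_0$. The descendants of later arrows on that link have mean number at most $Cu$ at time $u$.

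A vertex of $\xi_t^{v^+}\cap\xi_t^A$ requires a path from $(v^+,0)$ to merge, at some time $u\ge s_0$, with a path from such an arrow. By the BK inequality and Lemma 2, the mean overlap is at most
$$C\int_{s_0}^\infty(1+u)e^{-cu}du,$$
which is below $1/2$ for large $s_0$. Since $m\ge1$, we get $\Delta_{v^+}(A)\ge e^{-\mu s_0}/2$.

For the second claim, run the processes from $A\cup\{v\}$ and from $A$ for one unit of time. With probability at least $c$, no arrow enters $v$, neither $v$ nor $v^+$ recovers, and the link of $v$ carries an arrow. The martingale property and the first claim complete the proof. ∎

Let $G_\lambda$ be the generator on $\mathbb T$. Since $G_{\lambda_*}h=0$, Lemmas 1 and 3 give
$$G_\lambda h(A)=\tfrac15(\lambda-\lambda_*)\Phi(A),\qquad \Phi(A):=\sum_{x\in A,\;x\to y}\Delta_y(A)\asymp|A|.\tag{4}$$
For the same reason, when $\lambda_*/2\le\lambda\le2\lambda_*$ and $0<a\le1$,
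$$G_\lambda e^{-ah}=e^{-ah}\left(-aG_\lambda h+a^2\Gamma\right),\qquad\Gamma(A)\asymp|A|.\tag{5}$$

### B. The threshold $\lambda_*$ and the upper bound on outbreaks

Equation (4) and the inclusion $\eta_t\subset\xi_t$, at any fixed rate, prove Theorem 1(i).

Now let $\lambda-\lambda_*$ be small and positive. By (5), $e^{-ah(\xi_t)}$ is a supermartingale for $a=c(\lambda-\lambda_*)$ and a submartingale for $a=C(\lambda-\lambda_*)$. On survival $|\xi_t|\to\infty$, so its mean tends to the extinction probability. The survival probability on $\mathbb T$ is therefore of order $\lambda-\lambda_*$, and by monotonicity it vanishes at $\lambda_*$.

For $\alpha\le2$ we have $p_1\to0$ as $N\to\infty$. Hence $\pi$ is injective on any fixed ball with probability tending to one. The event $\{V\ge n\}$ is decided within a fixed ball, and Theorem 1(ii) follows.

For $\delta=\lambda_*-\lambda\ge0$, Eq. (4) gives the balance
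$$h(o)-Eh(\eta_t)=\frac\delta5E\int_0^t\Phi(\eta_s)\,ds+E\sum_{\substack{\text{births }y\text{ suppressed}\\ \text{at times }s\le t}}\Delta_y(\eta_{s-}).\tag{6}$$
It remains valid if further births are suppressed. Its left side is at most $C$. Our use of it is in the spirit of the martingale treatment of critical random graphs [14].

The first term gives $EV\le C/\delta$, so we may assume $\lambda\ge\lambda_*/2$. Suppressing a birth can only raise $e^{-ah}$. Thus (5) with $a=1/k$ yields
$$E\int_0^\infty|\eta_t|\,\mathbf 1\{|\eta_t|\le k\}\,dt\le Ck\qquad(k\ge1).\tag{7}$$
The maximal inequality gives $P(\sup_t|\eta_t|>k)\le C/k$. Taking $k=\sqrt t$, we obtain for every wiring
$$S(t)\le Ct^{-1/2}\quad\text{at }\lambda_*.\tag{8}$$

Next, reveal each link only when it is first tried. Let $U_t$ be the set of active nodes whose link is unrevealed. The lift of such a node is free. If its link lands on an active node, the birth is suppressed, and by Lemma 3 it contributes at least $c$ to (6). Therefore
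$$E\int_0^\infty\sum_{i\in U_t}\;\sum_{j\text{ active}}p(j-i)\,dt\le C.\tag{9}$$

After its first activation, a node spends a mean time at least $c$ in $U_t$ with an active lattice neighbor. So (9) gives $EV\le C/p_1$. For $\alpha>3/2$ we have $p_1\ge cN^{-1/2}$, and the upper bound of Theorem 2 follows.

For $\alpha\le3/2$ we have $\min p\ge c/N$. Splitting according to whether $|\eta_t|\le k$, Eqs. (7) and (9) give
$$EV\le CE\int_0^\infty|U_t|\,dt\le C(k+N/k).$$
The choice $k=N^{1/2}$ completes the upper bound.

### C. The lower bound on outbreaks

Put $t_1=c_0/(\delta+\varepsilon)$ and $n_1=\lceil C_1t_1\rceil$. We first choose $C_1$ large and then $c_0$ small. Since $V\ge1$, we may assume that $t_1$ exceeds any fixed constant.

For $v=(x_0,\dots,x_n)$ let $X_k=\pi(x_0,\dots,x_k)$. Call $v$ *good* if:

- $n\le n_1$, and $|x_k|<L/2$ for all $k$;
- $X_0,\dots,X_n$ are at mutual distances at least 2;
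- $J(X_0),\dots,J(X_{n-1})$ are at mutual distances at least 2.

In this subsection we also suppress births at vertices that are not good. The projected process is then dominated by the CP. It is contained in the image of $\xi$, which is independent of the links.

*Births that are not good.* For $t\le t_1$ these occur at mean rate at most $C(\varepsilon+e^{-t_1})$. There are three contributions.

1. Comparison with a branching random walk bounds the mean population at level $n_1$ by $e^{Ct-n_1}\le e^{-t_1}$.
2. Counting the lattice arrows on a path and using Lemma 2 gives $\sum_{x\in\mathbb Z^2}|x|\tau_u(x)\le Cue^{-cu}$. By (2), $\sum_v|x_n|\tau_t(v)\le C$. So last entries of size about $L/2$ contribute at most $C/L$.
3. Along a good word the links have distinct sources and are thus independent. The newest point or target comes within distance 1 of an earlier one with probability at most $C\sum_{k\le n_1+1}\max p^{*k}$. By (1) this is at most $C\varepsilon$.

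*Collisions.* Let $Q(y,z)$ be the probability that $y$ and $z$ are good and $\pi y=\pi z$.

**Lemma 4.** *There is a function $f$ with $\int_0^{t_1+3}f\le C\varepsilon$ such that, for all $w$, $y'$ and $u\le t_1+3$,*
$$\sum_{z'\ne y'}\tau_u(z')\,Q(wy',wz')\le f(u).$$

*Proof.* Put $y=wy'$ and $z=wz'$. Reveal the links used by $y$, assume that $y$ is good, and call these links *old*. Let $R_u(i,j)$ be the sum of $\tau_u(v)$ over the words $v$ that lead from node $i$ to node $j$ using only old links. Then
$$\sum_jR_u(i,j)\le\rho(u),\qquad\sum_iR_u(i,j)\le\rho(u),\qquad\rho(u):=Ce^{-cu}.$$
The first bound is Lemma 2, because old sources are not adjacent. For the second, time reversal gives $\tau_u(x_0,\dots,x_n)=\tau_u(-x_n,\dots,-x_0)$. Old targets are distinct and not adjacent, so the reversed words also lie in a thin subgraph.

Suppose first that $z'$ uses a new link. Since $z$ is good, its new links have distinct sources and are independent. Use (2) to cut $z'$ at the first and last link of each maximal run of new links.

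A run of $k$ links joins two given nodes with probability at most $\max p^{*k}$. Treat the cases $k=1$, $k=2$ and $k\ge3$ separately. By (1) and Lemma 2, the weight of a run as a function of its duration is at most
$$g(du)=C\varepsilon\,\delta_{\{0\}}(du)+C(\varepsilon e^{-cu}+\varepsilon^2)\,du,$$
where $\delta_{\{0\}}$ is the unit mass at zero. This measure has mass at most $C\varepsilon$ on $[0,t_1+3]$.

A piece between two runs contains one of at most $n_1$ old links. Summed over both endpoints, its weight is at most $\mu n_1\,\rho*\rho$. The first piece has a fixed start and the last has a fixed end, so each contributes at most $\rho$. The total is at most
$$f_1=\rho*g*\sum_{j\ge0}(\mu n_1\,\rho*\rho*g)^{*j}*\rho.$$
Its integral over $[0,t_1+3]$ is at most $C\varepsilon\sum_j(Cn_1\varepsilon)^j\le C\varepsilon$, provided $c_0$ is small.

Now suppose that $z'$ uses only old links. By goodness, neither of $y,z$ is an initial segment of the other. Let $i$ be the first index with $z_i\ne y_i$. The $i$-th point of $z$ is $X_i+z_i-y_i$, where the $X_k$ belong to $y$. It differs from $X_i$ because $|z_i-y_i|<L$. It is also either an old source or $\pi y$. Hence it equals $X_j$ for some $j\ne i$.

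For a fixed segment $(z_0,\dots,z_i)$, this has probability at most $C\varepsilon$ by (1). The corresponding segments of $z'$ lie in the chain of planes of $y'$, so their total weight is at most $\rho$. The rest of $z'$, if any, contributes at most $\mu\rho$. Thus $f=f_1+C\varepsilon(\rho+\rho*\rho)$ works. ∎

If a birth at $y$ collides with $z$ at time $t$, then with probability at least $c$ both vertices belong to $\xi_{t+1}$. By (3) and Lemma 4, collisions therefore occur at mean rate at most $C\varepsilon$. Equation (6) now gives, for $t\le t_1$,
$$Eh(\eta_t)\ge h(o)-C(\delta+\varepsilon)t_1-Ct_1e^{-t_1}\ge h(o)/2.$$

Let $\omega_i$ be the time in $[0,t_1]$ that node $i$ spends in $\pi(\eta)$. We have shown that $E\sum_i\omega_i\ge ct_1$. By (3) and Lemmas 2 and 4,
$$E\sum_i\omega_i^2\le Ct_1\iint_{[0,t_1+2]^2}\left[f(u')+e^{-c\max(u,u')}\right]du\,du'\le Ct_1.$$
The exponential term accounts for $y=z$. The Cauchy–Schwarz inequality gives
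$$EV\ge\frac{(E\sum_i\omega_i)^2}{E\sum_i\omega_i^2}\ge ct_1.$$
This proves Theorem 2. ∎

### D. Rare regions

Fix $\alpha>2$ and $\lambda>\lambda_*$. Here $\xi$ runs at rate $\lambda$, and constants may depend on $\alpha$ and $\lambda$.

By (4), $E|\xi_t|$ grows exponentially. The initial plane holds only a polynomial part of this mean, and levels above $Ct$ hold a negligible part. So we can choose a time $t_2$, a level $n_0\ge1$ and a finite set $F$ of words with level at most $n_0$ and bounded entries, with the following property. For the process confined to $F$, the mean number of active level-$n_0$ vertices at time $t_2$ is as large as we wish.

Call these level-$n_0$ vertices *exits*, and let $d$ be their number. An exit *fires* if it is active at $t_2$ and, during $[t_2,t_2+1]$, uses its link and does not recover. Divide the exits into two classes, each with at least 10 firings on average.

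A *cell* is a copy of $F$ in $\mathbb Z^2$, made of disjoint squares joined by prescribed links. For a large integer $k$, take a $d$-regular bipartite graph of girth greater than $2k$ [15]. A *block* has one cell for each vertex on one side of this graph. Place $n$ blocks in a row. Using the edges of the graph, link the first class of exits in block $j$ to roots of cells in block $j+1$, and the second class to roots in block $j-1$.

Suppose that $k$ roots of block $j$ are active. With probability tending to one as $k\to\infty$, at least $9k$ exits of each class fire. The edges leaving any $k$ cells form a forest, so at least $8k$ distinct roots are hit in each adjacent block. Each of them avoids recovery during that unit of time with probability $1/e$. Hence both adjacent blocks have $k$ active roots after time $t_2+1$, again with probability tending to one.

These events have a finite range of dependence. For large $k$, the blocks thus dominate oriented percolation of density close to one in a strip of width $n$. By the contour argument [16], that percolation survives $e^{cn}$ steps from the middle site with probability at least $1/2$.

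We have prescribed $Cn$ links of bounded length, which has probability at least $e^{-Cn}$. Placing the origin in the middle block and taking $n=\lceil C\log t\rceil$ gives $S(t)\ge t^{-a}$.

### E. Extinction above $\lambda_*$

Fix $\alpha>2$ and tile $\mathbb Z^2$ with boxes of large side $\ell$. A box is *bad* if none of its links is a duplicate. Boxes are bad independently, with probability $b\le e^{-4p_1\ell^2}$. Call a box *marked* if it is bad or is the box $B_0$ of the origin. Until the last step the wiring is fixed, and all estimates are uniform in it.

*Step 1: decay outside marked boxes.* Work at $\lambda_*$, start at any unmarked node, and suppress all births in marked boxes.

For a free vertex $u\in\bar\eta_t$, consider the following route. It goes from $\eta_t$ to $u$, and then to $u^+$. It continues through the new plane to a vertex $x$ whose link projects to a duplicate in the box of $\pi u^+$. It then tries the lattice neighbor of $x$ that projects to $J(\pi x)$, and finally tries $x^+$. The route stops early if it enters a marked box.

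With probability at least $\ell^{-C\ell}$, during $[t,t+1]$:

- these $O(\ell)$ arrows occur in order;
- no vertex of the route recovers;
- there is no other arrow on the links of $u$ and the later vertices of the route.

Then one of these births is suppressed, the last one at the latest. By Lemma 3 it contributes at least $c$ to (6). By Lemma 1 there are at least $|\eta_t|$ choices of $u$, and they give different births. Hence
$$\int_0^\infty E|\eta_t|\,dt\le\ell^{C\ell}.$$

Let $C_0=\sup_t m(t)$. Since $E|\eta_{t+s}|\le C_0E|\eta_t|$, there is a time $t_3\le\ell^{C\ell}$ with $E|\eta_{t_3}|\le1/(8C_0)$. By (8), there is a time $t_4$ with $2t_3\le t_4\le\ell^{C\ell}$ such that the unrestricted process satisfies
$$\ell^2(1+t_3)\,S(t_4-t_3)\le1/4.$$

Choose $\delta_0>0$ so small that these two bounds, and $m\le C_0$ on $[0,t_4]$, hold up to a factor 2 at $\lambda_*+\delta_0$. This choice is uniform in the wiring, because a branching random walk controls the effect of the extra arrows over a finite time. We now work at $\lambda_*+\delta_0$.

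*Step 2: excursions.* Call $[kt_4,kt_4+t_3]$ the $k$-th *window*. For a marked box $B$, the *excursion* of $(B,k)$ is the following process. All nodes of $B$ are held active during window $k$. During later windows, any particle in a marked box is removed, and that box is *recorded*.

Let $O$ be the set of recorded boxes. Let $D$ be the number of later windows at whose start the excursion is still alive. Let $Y$ count the pairs (node, unit time interval) that it reaches, including removals.

Holding $B$ active amounts to starting $\ell^2(1+t_3)$ particles on average. So Step 1 gives $P(D\ge1)\le1/2$. It also shows that each further period of length $t_4$ halves the mean population. Thus $ED\le C\ell\log\ell$, and the descendants of any space-time point have mean volume at most $Ct_4$.

The tree-graph bound for higher moments [13], obtained by iterating the argument for (3), gives $EY^j\le j!\,(\ell^{C\ell})^j$. Consequently
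$$Ee^{2Y/K}\le2\qquad\text{for some }K\le\ell^{C\ell}.\tag{10}$$

Give all pairs $(B,k)$ independent excursions. The pair $(B_0,0)$ is *triggered*, and so is $(B,k)$ whenever a triggered excursion records $B$ in window $k$. Let each active node of the CP use the Poisson marks of one triggered excursion that contains it. This shows that the union of the triggered excursions dominates the CP.

*Step 3: a reversible comparison.* We forbid a box to recover while it has descendants, an idea used on trees in Ref. [17]. Measure time in units of $t_4$, and put $\nu_B(O,D)=2e\,P_B(O,D)$ for $D\ge1$, where $P_B$ is the law of an excursion from $B$.

Consider a Markov chain on finite trees, rooted at $B_0$, whose vertices alternate between marked boxes and *groups*. Each box appears at most once. Each group has a label $(O,D)$, and its children belong to $O$. The moves are as follows.

- A box $B$ in the tree gains a childless group with label $(O,D)$ at rate $\nu_B(O,D)$.
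- For each group, each box $B$ in its set $O$ that is not in the tree is attached to it, together with one childless group of label $(O',D')$, at rate $\nu_B(O',D')$.
- A childless group is deleted at rate $1/(D+2)$. A box other than $B_0$ is deleted with its last group.

Give a tree the weight $\prod(D+2)\nu_B(O,D)$, where the product runs over groups and $B$ is the parent of the group. Divide by the number of permutations of identical childless siblings. These weights satisfy detailed balance. Let $\Xi$ be their sum.

The chain does not explode, since $|O|$ has bounded mean. If $\Xi<\infty$, it is positive recurrent. A period away from the trivial tree then has mean length $(\Xi-1)/\nu_0$, where $\nu_0$ is the rate of leaving that tree.

Call a box *covered* if it is in the tree or in the set $O$ of some group. A covered box $B$ emits groups at rate at least $\nu_B$. With probability $1/e$, the deletion clock of a group is silent for $D+2$ units of time. Moreover, $1-e^{-2x}\ge x$ for $0\le x\le1/2$.

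We can therefore couple the two systems so that, whenever the excursion of $(B,k)$ has $D\ge1$ and $B$ is covered throughout $[k,k+1]$, a group with the same label is born in $[k,k+1]$ and lives through $[k+1,k+D+2]$. By induction, every triggered pair $(B,k)$ has $B$ covered throughout $[k,k+1]$.

So from time 1 onward, the tree is nontrivial for as long as the CP survives. On average at most $\nu_0$ nontrivial periods begin in $[0,1]$. The mean lifetime of the CP, in the original time units, is thus at most $t_4\Xi$.

*Step 4: averaging over the links.* Summing over the childless groups of one box gives a factor at most $\exp[2e(ED+2)]\le\ell^{C\ell}$. After these groups are removed, a tree with $n$ non-root boxes has at most $n$ groups. It has at most $C^n$ possible shapes.

Fix a shape. Generate independent excursions for its groups, from the root down. For a group with $j$ children, choose these children uniformly from $O$ and assign the weight $2e(D+2)\binom{|O|}j$. Since $D,|O|\le Y$, this weight is at most $(CK)^{j+1}e^{Y/K}$.

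Let $M$ be the sum of the volumes $Y$. The children must be distinct bad boxes. So the averaged weight of the shape is at most
$$\ell^{C\ell(n+1)}\,E\!\left[e^{M/K};\ \text{at least }n\text{ bad boxes are reached}\right].$$

Reveal the links of each box when it is first reached. Each new box is then bad with probability $b$, independently of the past, and at most $M$ boxes are reached. Split according to whether $M>nb^{-1/2}$. By (10) and a binomial bound, the probability of reaching $n$ bad boxes is at most
$$\left(2e^{-2b^{-1/2}/K}\right)^n+\left(eb^{1/2}\right)^n.$$
Also $Ee^{2M/K}\le2^n$. The Cauchy–Schwarz inequality gives, for large $\ell$,
$$E\,\Xi\le\ell^{C\ell}\sum_{n\ge0}\left(\ell^{C\ell}e^{-p_1\ell^2}\right)^n<\infty.$$

The averaged lifetime at $\lambda_*+\delta_0$ is therefore finite. Markov's inequality and monotonicity in $\lambda$ give $S(t)\le C(\alpha)/t$. Together with Section III D, this proves Theorem 1(iii). ∎

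## IV. Conclusions

For directed links, the critical rate of the CP equals the constant $\lambda_*$ exactly when $\alpha\le2$. In that range the survival exponent is 1. The outbreak size has mean-field finite-size scaling at $\lambda_*$ only for $\alpha\le1$. For $1<\alpha<2$ the rounding exponent is $2/(2-\alpha)$, and at $\alpha=2$ the rounding is logarithmic. For every $\alpha>2$ a Griffiths phase extends from $\lambda_*$ to $\lambda_c(\alpha)$, so the approach to the transition is never that of the pure lattice.

These results have three limitations. They concern spreading from one seed, rather than the quasi-stationary density measured in Ref. [2]. The proofs use the orientation of the links. Finally, we have not determined the exponents at $\lambda_c(\alpha)$ for $\alpha>2$, and a Griffiths phase alone does not fix them. The Harris criterion and the bound of Chayes *et al.* [18] suggest that the DP value $\bar\nu\approx1.47$ cannot be asymptotic there, but we have not proved this.

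## References

[1] J. Marro and R. Dickman, *Nonequilibrium Phase Transitions in Lattice Models* (Cambridge University Press, 2005).

[2] T. B. dos Santos, C. I. N. Sampaio Filho, N. A. M. Araújo, C. L. N. Oliveira, and A. A. Moreira, arXiv:1802.10373.

[3] J. Kleinberg, Nature **406**, 845 (2000).

[4] C. I. N. Sampaio Filho, T. B. dos Santos, A. A. Moreira, F. G. B. Moreira, and J. S. Andrade, Phys. Rev. E **93**, 052101 (2016).

[5] M. A. Muñoz, R. Juhász, C. Castellano, and G. Ódor, Phys. Rev. Lett. **105**, 128701 (2010); R. Juhász, G. Ódor, C. Castellano, and M. A. Muñoz, Phys. Rev. E **85**, 066125 (2012); R. Juhász and I. A. Kovács, arXiv:1302.6394.

[6] R. Durrett and P. Jung, Stoch. Proc. Appl. **117**, 1910 (2007).

[7] S. Lalley and W. Su, Ann. Appl. Probab. **27**, 2061 (2017); J.-C. Mourrat and D. Valesin, Electron. J. Probab. **21**, no. 31 (2016).

[8] G. Morrow, R. Schinazi, and Y. Zhang, J. Appl. Probab. **31**, 250 (1994).

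[9] C. C. Wu, Stoch. Proc. Appl. **57**, 99 (1995); D. Barsky and C. C. Wu, J. Stat. Phys. **91**, 95 (1998).

[10] J. M. Swart, J. Theor. Probab. **22**, 711 (2009).

[11] M. Bramson, R. Durrett, and R. Schonmann, Ann. Probab. **19**, 960 (1991); A. Klein, Ann. Probab. **22**, 1227 (1994).

[12] C. Bezuidenhout and G. Grimmett, Ann. Probab. **19**, 984 (1991).

[13] M. Aizenman and C. M. Newman, J. Stat. Phys. **36**, 107 (1984).

[14] A. Nachmias and Y. Peres, Israel J. Math. **176**, 29 (2010).

[15] P. Erdős and H. Sachs, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg **12**, 251 (1963).

[16] R. Durrett, Ann. Probab. **12**, 999 (1984).

[17] A. Puha, J. Theor. Probab. **12**, 217 (1999); S. Bhamidi, D. Nam, O. Nguyen, and A. Sly, Ann. Probab. **49**, 244 (2021).

[18] A. B. Harris, J. Phys. C **7**, 1671 (1974); J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).
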